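\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ext}{Ext}

\title[Limits in $\PMF$ by length and area]{Limits in $\PMF$ of Teichm\"uller geodesics:\\ a length--area proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaika, Masur and Wolf used Veech's minimal, non-uniquely ergodic foliations to exhibit four kinds of limit set of a Teichm\"uller ray in $\PMF$: for a nonergodic vertical measure, a) a point and b) a segment; for an ergodic one, c) a segment and d) a point. We give a short proof of their theorems. Hyperbolic lengths are bounded above by averaging over a flat cylinder, so that the hyperbolic geometry of the slit never has to be determined. The proof also shows that b) occurs in every Veech example.
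\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed surface of genus at least two and $\T(S)$ its Teichm\"uller space. A holomorphic quadratic differential on $X\in\T(S)$ defines a flat metric. Applying $g_t=\operatorname{diag}(e^t,e^{-t})$, $t\geq0$, to its charts produces a Teichm\"uller ray. Thurston's boundary $\PMF$ of $\T(S)$ records instead the limiting ratios of hyperbolic lengths \cite{FLP}. To see where a ray accumulates, one must pass from a flat metric to the hyperbolic metric in its conformal class.

Kerckhoff \cite{Ke} proved that the compactification by rays differs from Thurston's. Masur \cite{Ma} proved that a ray converges when its vertical foliation is uniquely ergodic or has closed leaves, and Lenzhen \cite{Le} constructed the first ray that does not converge. For minimal foliations, Leininger, Lenzhen and Rafi \cite{LLR} obtained a whole $1$-simplex of measures as a limit set. Circles \cite{BLMR} and, for nonminimal foliations, simplices of higher dimension \cite{LMR} were found later.

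This paper concerns the examples of Chaika, Masur and Wolf \cite{CMW}, which come from Veech's skew products over a rotation by $\alpha$ \cite{Ve}. Two tori glued along a slit carry a minimal foliation $F$ with two ergodic measures $\mu_\pm$. The measures $\mu_c=\frac{1-c}2\mu_-+\frac{1+c}2\mu_+$, $-1\leq c\leq1$, form a segment $\Lambda\subset\PMF$ with barycenter $[F,\mu_0]$, and each defines a translation surface $(X_c,\omega_c)$. We prove the three main theorems of \cite{CMW}.

\begin{thm}\label{thm:1}
In every Veech example:
\begin{enumerate}
\item the ray $g_t(X_0,\omega_0)$ converges to $[F,\mu_0]$;
\item for $|c|<1$, neither endpoint of $\Lambda$ is a limit point of $g_t(X_c,\omega_c)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:2}
For $0<|c|<1$ there are Veech examples in which $g_t(X_c,\omega_c)$ accumulates both at the barycenter and at other points.
\end{thm}

\begin{thm}\label{thm:3}
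Consider the ergodic ray $g_t(X_1,\omega_1)$.
\begin{enumerate}
\item In some Veech examples its limit set contains the interval from $[F,\mu_0]$ to $[F,\mu_1]$.
\item In others it converges to $[F,\mu_1]$.
\end{enumerate}
\end{thm}

\begin{rem}
Sharper statements are given in Section~\ref{sec:veech}. They contain the versions with prescribed continued fractions in \cite[Section 2]{CMW}. In particular Theorem~\ref{thm:2} holds in every Veech example, without the growth conditions (B) and (C) of \cite{CMW}. We do not treat the by-product of that paper on nonmonotone length functions.
\end{rem}

In \cite{CMW} one follows a hyperbolic geodesic through two tori and through the collar of the slit. This uses twisting estimates, length formulas on degenerating tori, harmonic maps and grafting, and for Theorem~\ref{thm:3}(2) a separate analysis of three ranges of time. Later work on limit sets, such as \cite{LMR}, finds a short pants decomposition and applies length and twisting estimates of the kind proved in \cite{CRS,Ra}.

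We never locate the hyperbolic geodesic. Lower bounds come from the collar lemma and Wolpert's inequality. For an upper bound we start with a flat geodesic and shorten it where the Schwarz lemma gives an explicit comparison. The rest of the surface has small flat area and bounded hyperbolic area, so by Cauchy--Schwarz some parallel copy of the flat geodesic has little hyperbolic length there. This disposes of the slit, and in Theorem~\ref{thm:3}(2) of the whole smaller torus as well.

Several ingredients are borrowed. The symmetry argument for Theorem~\ref{thm:1} is that of \cite{CMW}, with the constant made explicit. Also from \cite{CMW} are the ideas of reaching the barycenter by stretching both tori, and an endpoint by letting the larger torus dominate. The construction of the ergodic measures from slits is the geometric form of Veech's argument \cite[Section 3.1]{MT}. Cylinders in the directions of the convergents were combined with the collar lemma in \cite{Le}. The length--area inequality is the classical one behind extremal length, whose asymptotics along rays were found by Walsh \cite{Wa}; we do not use his theorem.

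Section~\ref{sec:veech} defines the examples. Section~\ref{sec:pmf} constructs curves whose lengths identify a limit point, and Section~\ref{sec:flow} follows their cylinders along the ray. This suffices to prove Theorem~\ref{thm:1} in Section~\ref{sec:sym}. Section~\ref{sec:hyp} contains two estimates of hyperbolic length, from which Section~\ref{sec:proofs} deduces the other theorems.

\begin{notation}
We write $f\sim g$ if $f/g\to1$, $f\gtrsim g$ if $g=O(f)$, and $f\asymp g$ if $f\gtrsim g\gtrsim f$. Implied constants may depend on the example and on a fixed curve. On $g_t(X_c,\omega_c)$, the hyperbolic and flat lengths of a homotopy class $\gamma$ are $\ell_t(\gamma)$ and $|\gamma|_t$. Flat area, which does not depend on $t$, is $\Area_c$. We abbreviate the intersection number $i((F,\mu),\gamma)$ to $i(\mu,\gamma)$.
\end{notation}

\section{The Veech construction}\label{sec:veech}

Let $\alpha=[a_1,a_2,\ldots]\in(0,1)$ be irrational, with convergents $p_n/q_n$, and put $\theta_n=q_n\alpha-p_n$. Recall \cite{Kh} that
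\begin{equation}\label{eq:cf}
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad \frac1{q_n+q_{n+1}}<|\theta_n|<\frac1{q_{n+1}}.
\end{equation}
Choose indices $1\leq n_1<n_2<\cdots$ with
\begin{equation}\label{eq:A}\tag{A}
\sum_k\frac1{a_{n_k+1}}<\infty,
\end{equation}
and let $b=2\sum_ke_k\theta_{n_k}$, where the signs $e_k=\pm1$ are arbitrary. Only $b$ modulo $2$ will matter. The choice $e_k=1$ gives, modulo $2$, twice the sum of the fractional parts of the $q_{n_k}\alpha$, as in \cite{CMW}. The choice $e_k=(-1)^{n_k}$ uses distances to the nearest integer instead.

Let $\Gamma=\ZZ(1,0)+\ZZ(-\alpha,1)$ and $E=\R^2/\Gamma$. Glue two copies of $E$ crosswise along the image of the segment from $0$ to $(b,0)$, counting any overlaps modulo $2$. The result is a translation surface $(X_0,\omega_0)$ of genus $2$ and area $2$. It is a branched double cover of $E$, with deck involution $\iota$. Its vertical foliation $F$ suspends Veech's skew product.

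\begin{thm}[Veech]\label{thm:veech}
The foliation $F$ has no saddle connections and is minimal. There is a measurable function $\phi:X_0\to\{\pm1\}$, invariant under the vertical flow, with $\phi\circ\iota=-\phi$. The transverse measures of $F$ are the multiples of
\[
\mu_c=(1+c\phi)\,|dx|,\qquad -1\leq c\leq1.
\]
\end{thm}

We prove this in Section~\ref{sec:slits}, since we need a quantitative form. The ergodic measures are $\mu_\pm=\mu_{\pm1}$. Each $\mu_c$ has no atoms and, by minimality, has full support. Measuring horizontal distances by $\mu_c$ and leaving vertical distances unchanged therefore defines a translation structure $(X_c,\omega_c)$ of area $2$ on the same topological surface. The involution $\iota$ exchanges $\mu_c$ and $\mu_{-c}$, so statements about $c=1$ and $c=-1$ are equivalent.

Theorems~\ref{thm:1}--\ref{thm:3} follow from the next four statements. Condition \eqref{eq:A} is assumed throughout.

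\begin{thm}\label{thm:sym}
If $|c|<1$, every limit point of $g_t(X_c,\omega_c)$ is of the form $[F,\mu_\tau]$ with $|\tau|\leq|c|$.
\end{thm}

\begin{thm}\label{thm:interval}
If $0<|c|<1$, the limit set of $g_t(X_c,\omega_c)$ is a nondegenerate interval of $\Lambda$ containing the barycenter.
\end{thm}

\begin{thm}\label{thm:erginterval}
The limit set of $g_t(X_1,\omega_1)$ is always an interval of $\Lambda$, possibly a point, containing $[F,\mu_1]$. If $n_k=4k-3$, $a_{4k-2}=k^2$ and $a_{4k}\geq4^k$, it also contains the barycenter, whatever the entries of odd index.
\end{thm}

\begin{thm}\label{thm:ergpoint}
If $n_k=k$ and $\sum_{j\geq n}1/a_j=O(1/a_n)$, then $g_t(X_1,\omega_1)$ converges to $[F,\mu_1]$. This applies to $\alpha=[1,2,4,8,\ldots]$.
\end{thm}

\section{Convergence in $\PMF$}\label{sec:pmf}

A sequence of points on the ray converges to $[\nu]\in\PMF$ if there are $r_t\to0$ such that $r_t\ell_t(\gamma)\to i(\nu,\gamma)$ for all simple closed curves $\gamma$. We begin with a standard argument; compare \cite{Ma} and \cite[Section 7]{Le}.

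\begin{lem}\label{lem:Lambda}
The limit set of $g_t(X_c,\omega_c)$ is a nonempty, compact, connected subset of $\Lambda$.
\end{lem}

\begin{proof}
It is the intersection of the closures of the tails of the ray, which are nested, compact and connected. Let $[\nu]$ be a limit point. The convergence $r_t\ell_t\to i(\nu,\cdot)$ holds on all measured foliations, because length is intersection number with the Liouville current, and Thurston's compactification is the closure of $\T(S)$ in projective currents \cite{Bo}. By the definition of extremal length, $\ell_t^2\leq4\pi\Ext_t$ on curves. Extremal length extends continuously to foliations, and for the vertical foliation of a differential it equals the area \cite{Ke}. Hence $\ell_t(F,\mu_c)^2\leq8\pi e^{-2t}$, and so $i(\nu,(F,\mu_c))=0$. A measured foliation having zero intersection number with one that has no saddle connections is topologically equivalent to it \cite[Theorem 1.12]{Re}. Thus $[\nu]\in\Lambda$.
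\end{proof}

\subsection{Slits and ergodic measures}\label{sec:slits}

The vector $v_n=(-\theta_n,q_n)$ is primitive in $\Gamma$. Let $\zeta_n\subset E$ be the image of the segment from $0$ to
\[
z_n=(x_n,y_n)=(b,0)+2\sum_{n_k<n}e_kv_{n_k}
=\Big(2\sum_{n_k\geq n}e_k\theta_{n_k},\ 2\sum_{n_k<n}e_kq_{n_k}\Big).
\]
Thus $\zeta_1$ is the original slit. We have
\begin{equation}\label{eq:slit}
|x_n|\leq8/q_{n+1},\qquad |y_n|\to\infty,\qquad y_n=o(q_n).
\end{equation}
The first bound follows from \eqref{eq:cf} and $q_{j+2}\geq2q_j$. For the others, note that $q_n\geq a_{n_k+1}q_{n_k}$ when $n>n_k$, and that $a_{n_k+1}\to\infty$. So $y_n$ is asymptotic to the last term of its sum, and this term is $o(q_n)$.

For $w=(x,y)\in\Gamma$ the cross product $w\times v_n=xq_n+y\theta_n$ is an integer, and it vanishes only on $\ZZ v_n$. Therefore
\begin{equation}\label{eq:lattice}
(x,y)\in\Gamma,\quad |y|<q_n,\quad |x|q_n+|y\theta_n|<1\qquad\Longrightarrow\qquad(x,y)=0.
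\end{equation}

Let $\phi_1:X_0\to\{\pm1\}$ label the two copies of $E$. If $n$ is not one of the $n_k$, put $\phi_{n+1}=\phi_n$. If $n=n_k$, obtain $\phi_{n+1}$ from $\phi_n$ by changing its sign over those points of $E$ that are covered an odd number of times by the triangle with vertices $0,z_n,z_{n+1}$. The side $[z_n,z_{n+1}]$ runs twice around a closed geodesic, so it creates no discontinuity. By induction, $\phi_n\circ\iota=-\phi_n$, and $\phi_n$ changes sign exactly across the preimage of $\zeta_n$, counted modulo $2$.

\begin{lem}\label{lem:eta}
The $\phi_n$ converge almost everywhere to a function $\phi$. The numbers $\eta_n=\Area_0\{\phi\neq\phi_n\}$ satisfy
\[
\eta_n=O\Big(\sum_{n_k\geq n}\frac1{a_{n_k+1}}\Big),\qquad
\eta_{n_k}+\eta_{n_k+1}\geq\frac1{a_{n_k+1}}\quad\text{for large }k.
\]
\end{lem}

\begin{proof}
Let $n=n_k$. By \eqref{eq:slit}, $x_n-2e_k\theta_n=x_{n_{k+1}}=o(1/q_{n+1})$. Hence
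\[
|z_n\times v_n|=|x_nq_n+y_n\theta_n|\sim2/a_{n+1}.
\]
Once this is less than $1$, the slices of the triangle parallel to $v_n$ land on distinct closed geodesics of $E$, which fill an area $|z_n\times v_n|$. A slice of length $u|v_n|$, $0\leq u\leq2$, covers the fraction $\min(u,2-u)$ of its geodesic an odd number of times. This fraction has mean $1/2$ and there are two sheets, so
\[
\Area_0\{\phi_n\neq\phi_{n+1}\}=|z_n\times v_n|\sim2/a_{n+1}.
\]
Convergence follows from \eqref{eq:A} and the Borel--Cantelli lemma, and both estimates follow from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:veech}]
Suppose $(b,0)-(0,y)\in\Gamma$ for some $y$. Then $z_n-(0,y)\in\Gamma$ for all $n$. For large $n=n_k$, \eqref{eq:slit} and \eqref{eq:lattice} force $y_n=y$, contradicting $|y_n|\to\infty$. So the two branch points lie on different vertical leaves of $E$. Since $E$ has no closed vertical leaf, $F$ has no saddle connections, and this implies minimality \cite[Section 1]{MT}.

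The points whose vertical orbit meets the preimage of $\zeta_n$ within time $u$ have area at most $2u|x_n|\to0$. Hence $\phi$ is invariant. Finally, let $\nu$ be a transverse measure. Then $\nu+\iota_*\nu$ descends to $E$, where the flow is uniquely ergodic. After scaling, $\nu=(1+\psi)|dx|$ with $\psi$ invariant, $|\psi|\leq1$ and $\psi\circ\iota=-\psi$. The invariant function $\psi\phi$ descends to $E$, so it is a constant $c$.
\end{proof}

\subsection{Tori and test curves}

Call a sequence of indices $n\to\infty$ \emph{admissible} if $a_{n+1}\to\infty$ along it. The sequence $n_k$ is an example. From now on $n$ is a large term of an admissible sequence, and
\[
q=q_n,\qquad a=a_{n+1}.
\]

Let $Q\subset E$ be the closed rectangle with horizontal and vertical sides and diagonal $\zeta_n$. It is embedded, by \eqref{eq:slit} and \eqref{eq:lattice}. Over $E\setminus Q$ the function $\phi_n$ is locally constant. So the preimage of $E\setminus Q$ consists of two one-holed tori $T^n_\pm$, on which $\phi_n=\pm1$.

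The closed geodesics of $E$ parallel to $v_n$ that miss $Q$ fill a cylinder of area $1-|x_n|q-|y_n\theta_n|=1-O(1/a)$. Let $C^n_\pm\subset T^n_\pm$ be its lifts, and let $\sigma^n_\pm$ be their core curves. These curves are disjoint, essential, not homotopic, and exchanged by $\iota$. The set $\{\phi_n=\pm1\}$ has area $1$ in $X_0$, and the integral of $\phi$ over it is $\pm(1-\eta_n)$. Thus
\begin{equation}\label{eq:area}
\Area_c(C^n_\pm)\ \text{ and }\ \Area_c(T^n_\pm)\ \text{ both equal }\ 1\pm c(1-\eta_n)+O(1/a).
\end{equation}
All vertical segments crossing $C^n_\pm$ have the same length $L=\Area_0(C^n_\pm)/|\theta_n|\geq aq/2$. Since $\sigma^n_\pm$ is transverse to $F$,
\begin{equation}\label{eq:flux}
i(\mu_c,\sigma^n_\pm)=\frac{\Area_c(C^n_\pm)}L>0,\qquad\text{and so}\qquad
\frac{i(\mu_c,\sigma^n_\pm)}{|\theta_n|}\to1\pm c.
\end{equation}
In particular the points $[F,\mu_c]$ are distinct, and $\Lambda$ is an arc.

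\begin{defin}
A \emph{test curve} is a curve $\sigma^j_\pm$, where $j$ is a sufficiently large term of the sequence $n_k$. It is held fixed as $n$ and $t$ tend to infinity.
\end{defin}

\begin{lem}\label{lem:weights}
Suppose that along a sequence of times $t\to\infty$ we have $\ell_t(\gamma)\asymp N_t$ for some test curve $\gamma$. Then each limit point of the sequence is $[F,w_+\mu_++w_-\mu_-]$ where, with $t$ restricted to a subsequence,
\[
w_\pm=\lim_{j\to\infty}\ \lim_{t\to\infty}\frac{\ell_t(\sigma^j_\pm)}{2|\theta_j|N_t}.
\]
\end{lem}

\begin{proof}
The limit point lies in $\Lambda$, so it has positive intersection number with $\gamma$. It therefore has a representative $\nu=w_+\mu_++w_-\mu_-$ with $\ell_t/N_t\to i(\nu,\cdot)$ along a subsequence. Now apply \eqref{eq:flux}.
\end{proof}

\begin{lem}\label{lem:int}
For each test curve $\gamma$ we have $i(\gamma,\sigma^n_\pm)\sim\frac q2\,i(\mu_\pm,\gamma)$.
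\end{lem}

\begin{proof}
Two straight closed curves on a translation surface always cross with the same sign, so they realize their intersection number. Work in $X_0$, and let $C$ be the cylinder $C^j_+$ or $C^j_-$ with core $\gamma$. A closed geodesic of $C$ meets $C^n_\pm$ in $i(\gamma,\sigma^n_\pm)$ arcs. Each takes up the fraction $\Area_0(C^n_\pm)/|v_j\times v_n|\sim1/(q|\theta_j|)$ of its length. The indicator function of $C^n_\pm$ tends to $(1\pm\phi)/2$ in $L^1$, so
\[
\frac{i(\gamma,\sigma^n_\pm)}{q|\theta_j|}\sim\frac{\Area_0(C\cap C^n_\pm)}{\Area_0(C)}
\longrightarrow\frac{\Area_{\pm1}(C)}{2\Area_0(C)}=\frac{i(\mu_\pm,\gamma)}{2|\theta_j|}.\qedhere
\]
\end{proof}

\section{Teichm\"uller flow}\label{sec:flow}

Fix $c\in[-1,1]$. In $X_c$ the boundary of $C^n_\pm$ need not be straight, but little is lost by straightening it.

\begin{lem}\label{lem:straight}
In $(X_c,\omega_c)$ the annulus $C^n_\pm$ contains a flat cylinder in the class $\sigma^n_\pm$ of area at least $(1-4/a)\Area_c(C^n_\pm)$.
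\end{lem}

\begin{proof}
In $X_0$ the universal cover of $C^n_\pm$ is a straight strip. Passing to $X_c$ changes only its horizontal coordinate, by a homeomorphism. The strip becomes $\{f(x)<y<f(x)+L\}$, where $f$ is monotone, $f(x+\delta)=f(x)+q$, and $(\delta,q)$ is the holonomy of $\sigma^n_\pm$. Hence $|f(x)-f(0)-qx/\delta|\leq q$. So this region contains a straight strip parallel to $(\delta,q)$ of vertical thickness $L-2q\geq(1-4/a)L$.
\end{proof}

Let $D^n_\pm$ be the largest flat cylinder in $T^n_\pm$ containing this one. By \eqref{eq:area},
\begin{equation}\label{eq:areaD}
\Area_c(D^n_\pm)=1\pm c(1-\eta_n)+O(1/a).
\end{equation}
We now drop the superscript $n$. To each term of the admissible sequence attach a time $t\geq\log q$, and define $s\geq1$ and $\xi$ by
\[
e^{2t}=sq^2,\qquad \xi=s/a.
\]
At time $t$ the vertical component of $\sigma_\pm$ is $1/\sqrt s$. Since $\mu_c\leq2\mu_0$, its horizontal component is at most $2e^t|\theta_n|\leq2\xi/\sqrt s$. Writing $M_\pm$ for the modulus of $D_\pm$ at time $t$, we have
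\begin{equation}\label{eq:mod}
\frac1{\sqrt s}\leq|\sigma_\pm|_t\leq\frac{1+2\xi}{\sqrt s},\qquad
M_\pm=\frac{\Area_c(D_\pm)}{|\sigma_\pm|_t^2}.
\end{equation}

A test curve $\gamma$ is itself the core of a flat cylinder, $D^j_+$ or $D^j_-$, which we call $Z_\gamma$. Let $\kappa_\pm$ be the cotangent of the angle at time $t$ between the closed geodesics of $Z_\gamma$ and those of $D_\pm$. With $m=i(\mu_c,\gamma)$,
\begin{equation}\label{eq:slope}
|\gamma|_t\sim mq\sqrt s,\qquad |\kappa_\pm|\leq3\xi+o(1).
\end{equation}
Indeed, $\gamma$ has components $e^tm$ and $e^{-t}q_j$. In absolute value, its cross product with $\sigma_\pm$ is asymptotic to $mq$, and its inner product with $\sigma_\pm$ is at most $2mq\xi+q_j/(sq)$.

\section{Proof of Theorem~\ref{thm:sym}}\label{sec:sym}

We use Wolpert's inequality \cite[Lemma 3.1]{Wo}: a $K$-quasiconformal homeomorphism changes the hyperbolic length of a homotopy class by a factor of at most $K$.

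Put $K=(1+|c|)/(1-|c|)$, so that $K^{-1}\mu_c\leq\mu_{-c}\leq K\mu_c$. In the flat charts of $g_t(X_c,\omega_c)$ the involution $\iota$ has the form $(x,y)\mapsto(f(x),y)$, with $f$ a $K$-bi-Lipschitz map. So it is $K$-quasiconformal for all $t$, and $\ell_t(\sigma^j_\pm)\leq K\ell_t(\sigma^j_\mp)$. By Lemma~\ref{lem:Lambda} a limit point has the form $[F,\mu_\tau]$, and it satisfies $i(\mu_\tau,\sigma^j_\pm)\leq K\,i(\mu_\tau,\sigma^j_\mp)$. Letting $j\to\infty$ and using \eqref{eq:flux} gives $1\pm\tau\leq K(1\mp\tau)$, that is, $|\tau|\leq|c|$.\qed

\section{Estimates of hyperbolic lengths}\label{sec:hyp}

\subsection{Three comparisons}

The first lemma handles every part of the surface that we do not describe.

\begin{lem}\label{lem:LA}
Let $Z$ be a flat cylinder of circumference $l$ and area $A$ in a translation surface of genus $2$, and let $B\subset Z$ be measurable. Then some closed geodesic of $Z$ meets $B$ in a set of hyperbolic length at most
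\[
\frac lA\sqrt{4\pi\Area(B)}.
\]
\end{lem}

\begin{proof}
Let $\rho$ be the density of the hyperbolic metric with respect to the flat one. As $Z$ has height $A/l$, the mean of the length in question is $\frac lA\int_B\rho$. Apply Cauchy--Schwarz, using that $\rho^2$ has total integral $4\pi$.
\end{proof}

\begin{lem}\label{lem:cyl}
Suppose the cylinder $\{0<x<M\}/(y\sim y+1)$ is conformally embedded in a hyperbolic surface. Then its middle circle has length at most $\pi/M$. For $0<R<M/2$, a segment of slope $\kappa$ from $x=R$ to $x=M-R$ is homotopic, with endpoints fixed, to a path of length at most
\[
2\log\frac{2M}{\pi R}+\pi|\kappa|.
\]
\end{lem}

\begin{proof}
By the Schwarz lemma the density is at most $\pi/(M\sin(\pi x/M))$, that of the complete metric on the cylinder. This proves the first claim. For the second, move horizontally to the middle circle, along it for a flat distance of at most $|\kappa|M$, and horizontally again. The horizontal parts have total length at most $2\log\cot(\pi R/2M)\leq2\log(2M/\pi R)$.
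\end{proof}

The collar lemma \cite[Theorem 4.1.1]{Bu} says that disjoint simple closed geodesics have disjoint embedded collars, of half-width $\operatorname{arcsinh}(1/\sinh(\ell/2))=\log\coth(\ell/4)$ for a geodesic of length $\ell$. Since $\ell_t(\sigma_\pm)\leq\pi/M_\pm$, it gives
\begin{equation}\label{eq:collar}
\ell_t(\gamma)\ \geq\ \sum_\pm2\,i(\gamma,\sigma_\pm)\log\coth\frac\pi{4M_\pm}
\ \geq\ \sum_\pm2\,i(\gamma,\sigma_\pm)\log\frac{4M_\pm}\pi.
\end{equation}

The last comparison will show that the constant $4/\pi$ is sharp. In $\R^2=\CC$ put
\[
P=\{0\}\times\ZZ,\qquad H_R=\big([-R,R]\times\{\tfrac12\}\big)\cup\big(\{-R,R\}\times[0,1]\big).
\]

\begin{lem}\label{lem:H}
For every $\epsilon>0$ there are $R>1$ and a domain $\Omega\supset H_R$, relatively compact in $\CC\setminus P$, in whose hyperbolic metric $H_R$ has total length less than $2\log(2R)+\epsilon$.
\end{lem}

\begin{proof}
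The hyperbolic metrics of an exhaustion of $\CC\setminus P$ decrease to that of $\CC\setminus P$, so it is enough to estimate in the latter. The two vertical sides have length $O(1/R)$ by the Schwarz lemma.

The map $z\mapsto e^{-2\pi z}$ is a covering $\CC\setminus P\to\CC\setminus\{0,1\}$. It takes the right half of the horizontal bar to $[-1,-e^{-2\pi R}]$. The modular function $\lambda$ is a covering of $\CC\setminus\{0,1\}$ by the upper half-plane. It maps the line $\{1+\ii y: y>0\}$ homeomorphically onto the negative real axis, with $\lambda(1+\ii)=-1$ and $\lambda(1+\ii y)\sim-16e^{-\pi y}$ as $y\to\infty$ \cite[Chapter 7, Section 3]{Ah}. So the half bar corresponds to $1\leq y\leq2R+O(1)$, and has length $\log(2R)+o(1)$. The left half is symmetric.
\end{proof}

\subsection{Two long cylinders}

\begin{prop}\label{prop:two}
For every $\epsilon>0$ there is $M_0>2$ with the following property. Let $c\in[-1,1]$, and suppose that $\xi\to0$ and $M_\pm\geq M_0$ along an admissible sequence. Then each test curve $\gamma$ eventually satisfies
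\[
0\ \leq\ \ell_t(\gamma)-\sum_\pm2\,i(\gamma,\sigma_\pm)\log\frac{4M_\pm}\pi\ \leq\ 2\epsilon\sum_\pm i(\gamma,\sigma_\pm).
\]
\end{prop}

\begin{proof}
The lower bound is \eqref{eq:collar}. For the upper bound take $R$ and $\Omega$ from Lemma~\ref{lem:H}, and choose $M_0>2R$ with $\Omega\subset\{|x|<M_0\}$.

We first choose coordinates on $T_\pm$ at time $t$. Its boundary has two vertical sides of equal length and two horizontal sides. The latter also have equal length, because the boundary is null-homologous. So we may fill the hole with a rectangle $Q_\pm$ and obtain a flat torus. Rotate and scale its universal cover so that $\sigma_\pm$ has holonomy $(0,1)$ and a lift of $Q_\pm$ is centered at $0$. By \eqref{eq:slit} and \eqref{eq:mod} the sides of $Q_\pm$ are now at most $16\xi$ and $|y_n|/q$, so its diameter $d$ tends to $0$.

If this lift projects to $[-r,r]$ on the $x$-axis, then $D_\pm$ is given by $r<x<M_\pm+r$. The only lifts of $Q_\pm$ that meet $\{|x|<M_0\}$ are those centered on $P$. Eventually $\Omega$ misses them, and so it maps holomorphically into $T_\pm$. By the Schwarz lemma, the image of $H_R$ in $g_tX_c$ has hyperbolic length less than $2\log(2R)+\epsilon$.

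In these coordinates the closed geodesics of $Z_\gamma$ have slope of absolute value $|\kappa_\pm|$, which tends to $0$ by \eqref{eq:slope}. We divide such a geodesic into pieces of three kinds.

\emph{Crossings of the subcylinder $D'_\pm=\{R<x<M_\pm+2r-R\}$.} There are $i(\gamma,\sigma_\pm)$ of these. By Lemma~\ref{lem:cyl}, each can be replaced by a path of length at most $2\log(2M_\pm/\pi R)+o(1)$.

\emph{Segments from $x=-R$ to $x=R$ inside $[-R,R]\times(d,1-d)$.} This rectangle misses the lifts of $Q_\pm$. So each such segment is homotopic in $T_\pm$, with endpoints fixed, to a path in $H_R$ of length less than $2\log(2R)+\epsilon$. Each is followed by a crossing of $D'_\pm$, so there are at most $i(\gamma,\sigma_\pm)$ of them.

\emph{The remainder.} It lies in the union of the preimage of $Q$ with the parts of the two annuli $\{|x|\leq R\}$ not swept out by segments of the second kind. The preimage of $Q$ has area $2|x_ny_n|=o(1/a)=o(1/s)$. The other two parts have area at most $2R(2d+2R|\kappa_\pm|)\,|\sigma_\pm|_t^2=o(1/s)$. Since $|\gamma|_t=O(q\sqrt s)$, Lemma~\ref{lem:LA} provides a closed geodesic of $Z_\gamma$ whose remainder has hyperbolic length $o(q)$.

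Add the three contributions for this geodesic. The number $R$ cancels, leaving
\[
\ell_t(\gamma)\leq\sum_\pm i(\gamma,\sigma_\pm)\Big(2\log\frac{4M_\pm}\pi+\epsilon+o(1)\Big)+o(q).
\]
By Lemma~\ref{lem:int}, $i(\gamma,\sigma_\pm)\asymp q$, and the result follows.
\end{proof}

\subsection{One dominant cylinder}

In this subsection $c=1$. By \eqref{eq:areaD}, the complement of $D_+$ has area $O(\eta_n+1/a)$, which tends to $0$. In particular $\Area_1(D_+)\geq1$, and so
\begin{equation}\label{eq:Mplus}
M_+\geq\frac s{(1+2\xi)^2}.
\end{equation}
Put
\[
N=q\,(1+\xi+\log^+M_+),\qquad\text{where }\log^+=\max(\log,0).
\]
If $\xi\leq1$ then $M_+\geq1/9$. Hence the first inequality in \eqref{eq:collar} and Lemma~\ref{lem:int} give, for each test curve,
\begin{equation}\label{eq:lower}
\ell_t(\gamma)\gtrsim q\log^+M_+\ \text{ always},\qquad \ell_t(\gamma)\gtrsim N\ \text{ when }\xi\leq1.
\end{equation}
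To reach an endpoint of $\Lambda$ we only have to show that one weight vanishes, and for this an estimate up to a constant factor is enough.

\begin{prop}\label{prop:one}
Suppose that along an admissible sequence
\begin{enumerate}
\item[(i)] $\ell_t(\gamma)\gtrsim N$ for some test curve $\gamma$, and
\item[(ii)] $q\sqrt{s(\eta_n+1/a)}=o(N)$.
\end{enumerate}
Then $g_t(X_1,\omega_1)$ converges to $[F,\mu_1]$ along this sequence.
\end{prop}

\begin{proof}
Let $\gamma$ be any test curve, and put $m=i(\mu_1,\gamma)$ and $A=\Area_1(Z_\gamma)\leq2$. Remove a subcylinder of modulus $1$ from each end of $D_+$, and call what is left $D'$. If $M_+\leq2$, let $D'$ be empty. In either case $D_+\setminus D'$ has area at most $2|\sigma_+|_t^2$.

The cylinder $Z_\gamma$ crosses $D_+$ in parallel strips. So it occupies the same proportion of every closed geodesic of $D_+$, and this proportion is at most $A/\Area_1(D_+)\leq A$. By \eqref{eq:mod}, the set $B=Z_\gamma\setminus D'$ therefore satisfies
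\[
\Area_1(B)\leq\frac{2A(1+2\xi)^2}s+O(\eta_n+1/a).
\]
Choose a closed geodesic of $Z_\gamma$ by Lemma~\ref{lem:LA}, and shorten its crossings of $D'$ by Lemma~\ref{lem:cyl} with $R=1$. This gives
\[
\ell_t(\gamma)\leq i(\gamma,\sigma_+)\big(2\log^+M_++\pi|\kappa_+|\big)+\frac{|\gamma|_t}A\sqrt{4\pi\Area_1(B)}.
\]
Substituting Lemma~\ref{lem:int} and \eqref{eq:slope}, and using (ii), we obtain
\[
\limsup_{t\to\infty}\frac{\ell_t(\gamma)}N\leq\frac{Km}{\sqrt A}
\]
with an absolute constant $K$. Together with (i), this allows us to apply Lemma~\ref{lem:weights}.

Now take $\gamma=\sigma^j_-$ and let $j\to\infty$. By \eqref{eq:flux} and Lemma~\ref{lem:straight},
\[
\frac m{|\theta_j|}=\frac{\Area_1(C^j_-)}{\Area_0(C^j_-)}\leq2A
\]
for large $j$, while $A=\Area_1(D^j_-)\to0$ by \eqref{eq:areaD}. So every limit point has $w_-\leq\lim_jK\sqrt A=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:interval}, \ref{thm:erginterval} and \ref{thm:ergpoint}}\label{sec:proofs}

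By Lemma~\ref{lem:Lambda} each limit set is a closed interval of $\Lambda$, possibly a point. It remains to choose the times.

\subsection{Proof of Theorem~\ref{thm:interval}}

Fix $0<\epsilon<\big|\log\frac{1+c}{1-c}\big|$, and take $M_0$ from Proposition~\ref{prop:two}. Let $n=n_k$, and hold $s$ fixed with $(1-|c|)s>M_0$. Then $\xi\to0$, and $M_\pm\to(1\pm c)s$ by \eqref{eq:areaD} and \eqref{eq:mod}. Combine Proposition~\ref{prop:two} with Lemma~\ref{lem:int}, and apply Lemma~\ref{lem:weights} with $N_t=q$. In view of \eqref{eq:flux}, we get a limit point whose weights satisfy
\[
0\leq w_\pm-\log\frac{4(1\pm c)s}\pi\leq\epsilon.
\]
By the choice of $\epsilon$ we have $w_+\neq w_-$, so this point is not the barycenter. As $s\to\infty$ we have $w_+/w_-\to1$. The limit set is closed, so it contains the barycenter too.\qed

\subsection{Proof of Theorem~\ref{thm:erginterval}}

In any Veech example take $n=n_k$ and $s=1$. Hypothesis (i) of Proposition~\ref{prop:one} holds by \eqref{eq:lower}, and (ii) holds because $\eta_n+1/a\to0$. So $[F,\mu_1]$ is a limit point.

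Now let $n_k=4k-3$, $a_{4k-2}=k^2$ and $a_{4k}\geq4^k$. We have $\phi_{4k-5}=\phi_{n_k}$ and $\phi_{4k-1}=\phi_{n_k+1}$, so Lemma~\ref{lem:eta} gives $\eta_{4k-5}+\eta_{4k-1}\geq1/k^2$ for large $k$. Hence $\eta_{4k-1}\geq1/(3k^2)$ for infinitely many $k$.

For these $k$ take $n=4k-1$ and $s=2^k$. The sequence is admissible and $\xi\leq2^{-k}$. By \eqref{eq:areaD}, both $D_+$ and $D_-$ eventually have area between $1/(4k^2)$ and $2$. So $\log M_\pm\sim\log s$ by \eqref{eq:mod}. Proposition~\ref{prop:two} and Lemma~\ref{lem:int} now give
\[
\ell_t(\gamma)\sim(q\log s)\big(i(\mu_+,\gamma)+i(\mu_-,\gamma)\big)
\]
for every test curve. By Lemma~\ref{lem:weights}, this sequence converges to the barycenter.\qed

\subsection{Proof of Theorem~\ref{thm:ergpoint}}

Here $a_n\to\infty$, so every sequence of indices tending to infinity is admissible. Given any sequence of times $t\to\infty$, choose $n$ with $q_n\leq e^t<q_{n+1}$. We check the hypotheses of Proposition~\ref{prop:one}.

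Let $t'=\log q_{n+1}$. Applying \eqref{eq:lower} with index $n+1$ and $s=1$ gives $\ell_{t'}(\gamma)\gtrsim q_{n+1}$. By Wolpert's inequality,
\[
\ell_t(\gamma)\geq e^{-2(t'-t)}\ell_{t'}(\gamma)\gtrsim\frac{sq^2}{q_{n+1}}\geq\frac{q\xi}2.
\]
Together with \eqref{eq:lower}, this proves (i).

By Lemma~\ref{lem:eta} and the hypothesis on $\alpha$, we have $\eta_n=O(1/a)$. So (ii) amounts to
\[
\sqrt\xi=o\big(1+\xi+\log^+M_+\big).
\]
It is enough to check this on subsequences along which $\xi$ converges in $[0,\infty]$. It is clear if the limit is $0$ or $\infty$. Otherwise $s=a\xi\to\infty$, and $M_+\to\infty$ by \eqref{eq:Mplus}. Thus (ii) holds, and the ray converges to $[F,\mu_1]$.\qed

\end{document}
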